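# Self-sustained oscillations of virtual cathodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Vlasov–Poisson system for a plane diode with time-independent injection and constant voltage. In 1961 Birdsall and Bridges found numerically that the virtual cathode of such a diode oscillates. We prove that self-sustained oscillations exist. For every gap width, every injection speed, and every voltage that lets the beam reach the anode, there are smooth, unimodal, nearly monoenergetic injection profiles for which the system has a time-periodic solution with a nonconstant reflected current. Such solutions persist under small changes of the current, the voltage and the gap. We derive a scalar delay equation for the reflected current, show that it has infinitely many Hopf points, and lift its nondegenerate cycles to the kinetic problem.

## 1. Introduction

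The passage of an electron beam between two plane electrodes is one of the oldest problems of vacuum electronics. It is still the basic model for high-power microwave sources and thermionic converters [BB66, PG26].

The charge of the beam builds a potential barrier inside the gap. A barrier that turns back part of the electrons is called a *virtual cathode*. Stationary flows of this kind were described by Fay, Samuel and Shockley [FSS38]. Birdsall and Bridges [BB61] simulated the short-circuited diode with constant injection and found that the virtual cathode oscillates instead of coming to rest. The effect has since been studied by formal expansions [CS83], by dispersion relations [KE10], and by simulation [KKZM24, PG26]. As long as electrons do not overtake each other, a cold beam can be described explicitly in the Lagrangian variables of Llewellyn [L41], see also [CR12]. This description ends when the first electron is reflected.

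On the rigorous side, stationary solutions of the kinetic diode problem were constructed by Greengard and Raviart [GR90], and the initial-boundary value problem was studied by Guo, Shu and Zhou [GSZ04]. Stability results for related inflow problems are given in [K22, STZ22, Ba24]. Bostan and Poupaud [BP00] and Bostan [Bo03] proved that time-periodic boundary data admit time-periodic solutions. For constant data, however, the solutions given by these theorems may be stationary. To our knowledge, it has remained open whether constant data can produce a nonstationary periodic solution.

We answer this question for the system

$$\partial_tf+v\,\partial_xf+E\,\partial_vf=0,\qquad \partial_xE=\rho:=\int_{\mathbb R}f\,dv,\qquad x_-<x<x_+, \tag{1.1}$$

$$f(t,x_-,v)=g(v)\ \ (v>0),\qquad f(t,x_+,v)=0\ \ (v<0),\qquad \int_{x_-}^{x_+}E\,dx=U. \tag{1.2}$$

Here $f$ is the phase-space density of the electrons and $E$ is their acceleration. The cathode is at $x_-$, the anode is at $x_+=x_-+L$, and $U$ is the voltage. There are no ions, no collisions and no external circuit.

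The paper contains three results.

- Problem (1.1)–(1.2) has time-periodic solutions with an oscillating virtual cathode (Theorem 2.1). This includes the short-circuited diode $U=0$.
- At the onset of reflection there is a limit equation for the reflected current. It has an infinite sequence of Hopf points for every admissible voltage (Theorem 2.3).
- Every nondegenerate cycle of the limit equation gives periodic solutions of (1.1)–(1.2) (Theorem 2.4).

Hopf theorems for parabolic problems, such as [CR77], do not apply directly to (1.1), because the transport operator has no smoothing effect. Moreover, the virtual cathode is a saddle point of the electron motion. Residence times are therefore unbounded, and $f$ jumps across a separatrix. We handle this by describing the electrons relative to an auxiliary cold flow. The resulting estimates involve no derivatives of $f$ and suffice for Schauder's theorem.

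**Notation.** We put $\mathbb T=\mathbb R/\mathbb Z$ and identify a $P$-periodic function of $t$ with a function of $\varphi=t/P\in\mathbb T$. The supremum norm is $\|\cdot\|$. For functions of $(t,s)$ we write $D=\partial_t+\partial_s$. The relation $a\asymp b$ means $C^{-1}b\le a\le Cb$. A function is *unimodal* if it is nondecreasing up to some point and nonincreasing afterwards.

## 2. Main results

By a *solution* of (1.1)–(1.2) we mean a mild solution defined for all $t\in\mathbb R$. The field $E$ is continuous, and Lipschitz in $x$. The density $f$ has bounded support in $v$. It equals $g(v_*)$ on each characteristic that enters at the cathode with velocity $v_*$, and it vanishes on all other characteristics. The injected and the reflected currents are

$$j=\int_0^\infty v\,g(v)\,dv,\qquad j^-(t)=\int_{-\infty}^0|v|\,f(t,x_-,v)\,dv .$$

A stationary cold beam that enters with speed $v_0$ leaves with speed $v_1=(v_0^2+2U)^{1/2}$. There is such a beam that just comes to rest inside the gap when the current equals

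$$j_*=\frac{2}{9L^2}\bigl(v_0^{3/2}+v_1^{3/2}\bigr)^2 .$$

**Theorem 2.1.** *Let $L>0$, $v_0>0$, $U>-v_0^2/2$ and $\delta\in(0,v_0)$. There is a nonnegative unimodal $g\in C_c^\infty(v_0-\delta,v_0+\delta)$ with $|j-j_*|<\delta$ for which (1.1)–(1.2) has a time-periodic solution such that:*

*(i) for every $t$, the field $E(t,\cdot)$ is negative at the cathode and positive at the anode;*

*(ii) the reflected current $j^-$ is not constant, so the solution is not stationary.*

*Such a solution also exists for all data $(L',U',\lambda g)$ with $(L',U',\lambda)$ close to $(L,U,1)$.*

The proof is in Section 5.3.

**Remark 2.2.** These oscillations have small amplitude and occur near the onset of reflection. We make no claim about their stability, or about the large oscillations seen in simulations at higher currents.

For $\ell,T>0$, the system is invariant under the scaling

$$f\mapsto(\ell T)^{-1}f(t/T,\,x/\ell,\,Tv/\ell),\qquad E\mapsto \ell T^{-2}E(t/T,\,x/\ell). \tag{2.1}$$

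We may therefore take $v_0=1/2$ and $x_-=-1/6$, and work near

$$L_0=\frac{1+B^3}{6},\qquad U_0=\frac{B^4-1}{8},\qquad B=(v_1/v_0)^{1/2}>0 .$$

For these values $j_*=1$. The critical cold beam is $x=s^3/6$, $v=s^2/2$, $E=s$, where $s\in[-1,B]$ and $s+1$ is the age of an electron.

Let $0\le G\in C_c^\infty(\mathbb R)$ and let $\varepsilon>0$ be small. We inject $g=g_{\rm core}+g_{\rm tail}$, where

$$g_{\rm tail}(v)=\frac2\varepsilon\,G(z),\qquad z=\frac{1/4-v^2}{\varepsilon^2}, \tag{2.2}$$

and $g_{\rm core}\ge0$ is any continuous function with

$$\int v\,g_{\rm core}\,dv=1,\qquad \operatorname{supp}g_{\rm core}\subset[\tfrac12-\varepsilon^\nu,\tfrac12+\varepsilon^\nu]. \tag{2.3}$$

The exponent $\nu$ is fixed in Theorem 2.4. Tail electrons with entry time in $d\tau$ and parameter in $dz$ carry the charge $\varepsilon G(z)\,dz\,d\tau$. We put

$$\gamma=\int_{\mathbb R}G\,dz,\qquad \Gamma(V)=\int_{V^2}^\infty G\,dz .$$

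For bounded functions $r(t)$ and $F(t,s)$ define

$$q[r](t,s)=\gamma(s+1)+\int_{|s|}^1r(t-\sigma)\,d\sigma,\qquad \xi[F](t,s)=\int_0^{s+1}\sigma F(t-\sigma,s-\sigma)\,d\sigma,$$

$$\mathcal U[F](t)=\int_{-1}^B\Bigl(\frac{s^2}2F(t,s)-\xi[F](t,s)\Bigr)ds .$$

Thus $\xi=\xi[F]$ solves $D^2\xi=F$ with $\xi=D\xi=0$ at $s=-1$. The *limit equation* with parameter $\mu\in\mathbb R$ is

$$r=\Gamma(V),\qquad V(t)=e(t-1)+\frac\gamma2+\int_0^1\sigma\,r(t-2\sigma)\,d\sigma,\qquad \mathcal U\bigl[e+q[r]\bigr]+\mu=0. \tag{2.4}$$

The unknowns have the following meaning, which the proofs will justify. The reflected current is $\varepsilon r$, the cathode field is $-1+\varepsilon e$, and $\varepsilon V$ is the speed at which the core passes the moving barrier. The last equation in (2.4) is the voltage constraint.

On functions of $t$ alone, $\mathcal U$ acts by $\mathcal U[\mathrm e^{\lambda t}]=\Delta(\lambda)\mathrm e^{\lambda t}$, where

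$$\Delta(\lambda)=L_0-\int_0^{1+B}\sigma(1+B-\sigma)\,\mathrm e^{-\lambda\sigma}d\sigma,\qquad \Delta(0)=-\frac{B(1+B)}2\ne0 .$$

We call $P>0$ *regular* if $\Delta(2\pi \mathrm il/P)\ne0$ for all $l\in\mathbb Z$. For regular $P$, a $P$-periodic $r$ determines $e$ and $V=:\mathcal V_Pr$ (Lemma 3.1). Then (2.4) becomes the scalar equation $r=\Gamma(\mathcal V_Pr)$.

**Definition 2.1.** A nonconstant solution $r_0\in C(\mathbb T)$ with regular period $P_0$ is a *nondegenerate cycle* if $\mathcal V_{P_0}r_0>0$ and the derivative of $(r,P)\mapsto r-\Gamma(\mathcal V_Pr)$ at $(r_0,P_0)$ has the kernel $\mathbb R\,(r_0',0)$.

**Theorem 2.3.** *Let $B>0$. For all large $n\in\mathbb N$ there are numbers*

$$\omega_n=\pi n+\pi/4+O(1/n),\qquad k_n=2\omega_n+O(1)$$

*with the following property. Let $0\le G_1\in C_c^\infty(\mathbb R)$ satisfy $G_1(1)=1/2$, and let $G_1''(1)$ differ from one exceptional value, which depends only on $B$, $n$ and $G_1'(1)$. Then for every small $A>0$ there are $k,\mu,\omega$ such that (2.4) with $G=kG_1$ has a nondegenerate cycle with*

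$$V(t)=1+A\cos\omega t+O(A^2).$$

*Moreover, $(\omega,k)\to(\omega_n,k_n)$ as $A\to0$.*

Section 3 contains the proof.

**Theorem 2.4.** *Let $(r_0,P_0)$ be a nondegenerate cycle of (2.4). There is $\nu>2$ such that the following holds for every $\delta>0$ and all small enough $\varepsilon$. If $g$ satisfies (2.2)–(2.3) and*

$$|L-L_0-\varepsilon\mu/B|\le\varepsilon^2,\qquad |U-U_0|\le\varepsilon^2, \tag{2.5}$$

*then (1.1)–(1.2) has a solution of period $P$, $|P-P_0|\le\delta$, with these properties:*

*(i) $|E(t,x)-(6x)^{1/3}|\le\delta$ for all $t$ and $x$;*

*(ii) for every interval $\mathcal I$ of length at most $1$,*

$$\Bigl|\int_{\mathcal I}\bigl(\varepsilon^{-1}j^-(t+1)-r_0(t/P)\bigr)dt\Bigr|\le\delta .$$

The proof occupies Sections 4, 5.1 and 5.2.

## 3. Hopf bifurcations of the limit equation

### 3.1. The transfer function

Changing the order of integration gives

$$\mathcal U[\mathrm e^{\lambda t}F(s)]=\mathrm e^{\lambda t}\int_{-1}^BF(s)\Bigl(\frac{s^2}2-\int_0^{B-s}\sigma \mathrm e^{-\lambda\sigma}d\sigma\Bigr)ds. \tag{3.1}$$

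Let $\Delta_1(\lambda)$ be the integral in (3.1) for $F(s)=\int_{|s|}^1\mathrm e^{-\lambda\sigma}d\sigma$, and put

$$H(\lambda)=\int_0^1\sigma \mathrm e^{-2\lambda\sigma}d\sigma-\mathrm e^{-\lambda}\frac{\Delta_1(\lambda)}{\Delta(\lambda)} .$$

Let $\mathcal A_P$ and $\mathcal H_P$ be the Fourier multipliers on $\mathbb T$ with symbols $\Delta(2\pi \mathrm il/P)$ and $H(2\pi \mathrm il/P)$. Then

$$\mathcal V_Pr=\mathcal H_Pr+c_0,\qquad c_0=\frac\gamma2-\frac{\mu+\gamma\,\mathcal U[s+1]}{\Delta(0)}. \tag{3.2}$$

**Lemma 3.1.** *(i) As $|\lambda|\to\infty$ in the strip $|\operatorname{Re}\lambda|\le1$,*

$$\Delta(\lambda)=L_0+O(|\lambda|^{-1}),\qquad H(\lambda)=\frac{\mathrm e^{-2\lambda}}{2\lambda}+O(|\lambda|^{-2}).$$

*(ii) The regular periods form an open set. On this set, $\mathcal A_P^{-1}$ and $\mathcal H_P$ are bounded operators on $C(\mathbb T)$ that are norm-continuous in $P$. Also, $\mathcal H_P:C(\mathbb T)\to C^1(\mathbb T)$ is bounded, locally uniformly in $P$.*

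*(iii) For regular $P$ and $u\in W^{1,2}(\mathbb T)$, the map $(P,u)\mapsto\mathcal H_Pu\in W^{1,2}(\mathbb T)$ is of class $C^1$.*

*Proof.* (i) The formula for $\Delta$ follows by integration by parts. We have $\lambda\Delta_1=\Delta_2-\mathrm e^{-\lambda}\Delta$, where $\Delta_2$ is the integral in (3.1) for $F=\mathrm e^{-\lambda|s|}$. Integration by parts gives $\Delta_2=O(|\lambda|^{-1})$. So the second term of $H$ is $\mathrm e^{-2\lambda}/\lambda+O(|\lambda|^{-2})$. The first term is $-\mathrm e^{-2\lambda}/(2\lambda)+O(|\lambda|^{-2})$.

(ii) Openness follows from (i). The operator $\mathcal A_P-L_0$ is a convolution whose kernel depends continuously on $P$ in $L^1(\mathbb T)$. Hence $\mathcal A_P$ is Fredholm of index zero, and it is injective for regular $P$.

The symbol of $\mathcal H_P$ is $O((1+|l|)^{-1})$, so its kernel depends continuously on $P$ in $L^2(\mathbb T)$. By (i), $\partial_\varphi\mathcal H_P$ is a multiple of a shift plus a convolution with an $L^2$ kernel.

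(iii) Cauchy's estimate gives $H'(\mathrm i\omega)=O(|\omega|^{-1})$. Thus the $P$-derivative of the symbol is bounded uniformly in $l$ and is continuous in $P$. The claim follows by dominated convergence. ∎

By (ii), a solution $r_0$ of the limit equation is of class $C^1$. By (ii) and (iii), the map in Definition 2.1 is then Fréchet differentiable at $(r_0,P_0)$ as a map from $C(\mathbb T)\times\mathbb R$ to $C(\mathbb T)$.

### 3.2. Proof of Theorem 2.3

*Step 1. Critical parameters.* Put $\chi(\omega)=1/H(\mathrm i\omega)$. Lemma 3.1 and Cauchy's estimate give

$$\chi(\omega)=2\mathrm i\omega \mathrm e^{2\mathrm i\omega}+O(1),\qquad \chi'(\omega)=-4\omega \mathrm e^{2\mathrm i\omega}+O(1).$$

So $\operatorname{Im}\chi$ has a zero $\omega_n=\pi n+\pi/4+O(1/n)$, and $k_n:=-\chi(\omega_n)=2\omega_n+O(1)$. For large $n$ the period $2\pi/\omega_n$ is regular, and

$$\operatorname{Im}\chi'(\omega_n)\ne0,\qquad 1+k_nH(0)\ne0,\qquad |k_nH(\mathrm il\omega_n)|\le\tfrac23\quad(|l|\ge2). \tag{3.3}$$

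*Step 2. Lyapunov–Schmidt reduction.* We follow the classical scheme, cf. [CR77]. Let $\Gamma_1$ correspond to $G_1$. By (3.2) we can choose $\mu=\mu(k)$ so that $V\equiv1$ is a solution for $G=kG_1$. With $V=1+u$ and $P=2\pi/\omega$, the limit equation reads

$$u+k\,\mathcal H_P\Phi(u)=0,\qquad \Phi(u)=\Gamma_1(1)-\Gamma_1(1+u)=u+\Phi_2u^2+\Phi_3u^3+O(u^4). \tag{3.4}$$

Here $\Phi_2=\frac12+2G_1'(1)$ and $\Phi_3=2G_1'(1)+\frac43G_1''(1)$.

Write $u=A\cos2\pi\varphi+W$, where $W\in W^{1,2}(\mathbb T)$ has no Fourier modes $l=\pm1$. By (3.3) and the implicit function theorem, the modes $l\neq\pm1$ of (3.4) determine a $C^1$ function $W(A,\omega,k)$ near $(0,\omega_n,k_n)$. It is smooth in $A$, with derivatives continuous in all variables. Both $W$ and $\partial_\omega W$ are $O(A^2)$. The coefficient of $A^2$ in $W$ is $\Phi_2$ times a function independent of $G_1$.

After division by $AH(\mathrm i\omega)/2$, the mode $l=1$ of (3.4) becomes

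$$\chi(\omega)+k+A^2\,\Theta(A,\omega,k)=0. \tag{3.5}$$

Here $\Theta_0:=\Theta(0,\omega_n,k_n)=\frac34k_n\Phi_3+\theta_n\Phi_2^2$, with $\theta_n\in\mathbb C$ independent of $G_1$. Since $\chi'(\omega_n)\notin\mathbb R$, equation (3.5) determines $(\omega,k)$ as a continuous function of small $A$.

*Step 3. Nondegeneracy.* Along this branch, the derivatives of the left side of (3.5) in $A$ and in $\omega$ are $2A\Theta_0+o(A)$ and $\chi'(\omega_n)+o(1)$. They are linearly independent over $\mathbb R$ for small $A>0$, provided that $\operatorname{Im}\bigl(\Theta_0\overline{\chi'(\omega_n)}\bigr)\ne0$. This condition excludes exactly one value of $\Phi_3$, hence one value of $G_1''(1)$.

Let $(\tilde r,\tilde P)$ lie in the kernel in Definition 2.1, and let $\tilde u\in W^{1,2}(\mathbb T)$ be the corresponding variation of $\mathcal V_Pr$. Then $(\tilde u,\tilde P)$ solves the linearization of (3.4), and $\tilde r=\Gamma'(V)\tilde u$. Subtracting a multiple of $u'$, we make the first Fourier coefficient of $\tilde u$ real. The independence just shown then forces $\tilde P=0$ and $\tilde u=0$. ∎

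## 4. Electrons near a moving virtual cathode

In this section the field is prescribed, and $f$ is the mild solution of the linear transport equation with inflow (2.2)–(2.3).

### 4.1. Reference flows

Fix $0<m<1<M\le N$ and $0<\beta\le m/2$. A *reference flow* is a function

$$X(t,s)=s^3/6+\varepsilon\xi(t,s),\qquad t\in\mathbb R,\quad -1\le s\le B+1,$$

where $\xi$ and $D\xi$ are of class $C^1$ and vanish at $s=-1$. We require that $a=\partial_s\xi$ and $b=\partial_sD\xi$ satisfy:

**(A1)** $|a|,|b|\le M$ for $s\le\varepsilon^{1/4}$, and $|a|,|b|\le N$ everywhere;

**(A2)** $|a(t,0)-V(t)|\le\beta$ for some function $V$ with $2m\le V\le M$ and $|V'|\le M$.

*In this section, the constants $C$ and those in $O(\cdot)$ and $\asymp$ depend only on $B,G,m,M$.* The required smallness of $\varepsilon$ and the rates in $o(1)$ may also depend on the other fixed numbers. All estimates are uniform in the flow, the field and the time.

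Since $Da=b$, we have

$$|a(t,s)-V(t-s)|\le\beta+M|s|\qquad(s\le\varepsilon^{1/4}). \tag{4.1}$$

Put $\langle s\rangle=(\varepsilon+s^2)^{1/2}$. By (A1) and (4.1),

$$J:=\partial_sX=s^2/2+\varepsilon a\asymp\langle s\rangle^2 .$$

The field $E$ is assumed to be continuous, Lipschitz in $x$, and close to the acceleration of the reference flow:

**(A3)** $E(t,X)=D^2X+h$, where $\displaystyle |h(t,s)|\le\vartheta(s):=\varepsilon^{\nu}\exp\Bigl(\Lambda\int_{-1}^s\frac{d\sigma}{\langle\sigma\rangle}\Bigr)$.

Here $\nu=\Lambda+5$, and $\Lambda$ is chosen in Lemma 4.1. The integral is at most $\log(1/\varepsilon)+C$, so $\vartheta\le\varepsilon^4$ for small $\varepsilon$.

We describe an electron at $(x,v)$ by the variables $s$, $p$, $y$ given by

$$x=X(t,s),\qquad p=v-DX(t,s),\qquad y=p+s^2/2 .$$

We follow it until it returns to $s=-1$ or reaches $s=B+1$. Differentiating these relations gives

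$$\dot s=1+\frac pJ=\frac{y+\varepsilon a}J,\qquad \dot p=-\frac{(s+\varepsilon b)\,p}J+h,\qquad \dot y=s-\varepsilon b(\dot s-1)+h. \tag{4.2}$$

For a constant $c$ put

$$I_c=(y+\varepsilon c)^2-(s^2/2+\varepsilon c)^2=p\,(p+s^2+2\varepsilon c).$$

By (4.2),

$$\dot I_c=2\varepsilon(\dot s-1)\bigl[(a-c)s-b(y+\varepsilon c)\bigr]+2(y+\varepsilon c)h. \tag{4.3}$$

At the cathode $y=v$, so a tail electron enters with $I_0=-\varepsilon^2z$.

### 4.2. Trajectories

**Lemma 4.1.** *If $\Lambda=\Lambda(B,m,M)$ is large enough, then the core charge $Q_{\rm core}(t,s)$ between the cathode and $X(t,s)$ satisfies*

$$|Q_{\rm core}(t,s)-(s+1)|\le\vartheta(s).$$

*Proof.* A core electron enters with $|p|<\langle s\rangle\vartheta$. While this inequality holds, (4.2) gives

$$|\dot s-1|\le C\vartheta/\langle s\rangle\le\tfrac12,\qquad |dp/ds|\le C\vartheta .$$

Since $(\langle s\rangle\vartheta)'\ge(\Lambda-1)\vartheta$, the inequality persists for large $\Lambda$. Moreover $|dt/ds-1|\le C\vartheta/\langle s\rangle\le\vartheta'$. An electron that enters at time $\tau$ therefore passes the level $s$ exactly once, at a time within $\vartheta(s)$ of $\tau+1+s$. The claim follows because the core current is $1$. ∎

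**Lemma 4.2.** *There is $K=K(B,G,m,M)$ such that a tail electron entering at time $\tau$ with parameter $z\in\operatorname{supp}G$ behaves as follows.*

*(i) It reaches $s=-K\sqrt\varepsilon$. Until then,*

$$|p|\le C\varepsilon^2/s^2,\qquad t=\tau+1+s+O(\sqrt\varepsilon),\qquad I_0=-\varepsilon^2z+O(\varepsilon^3/s^2).$$

*(ii) It then stays in the layer $|s|<K\sqrt\varepsilon$ up to a first exit time $t_1\le\infty$. During this stay $|p|\le C\varepsilon$.*

*(iii) If $s(t_1)>0$, we call it transmitted. For $t\ge t_1$,*

$$s\ge K\sqrt\varepsilon/2,\qquad |p|\le C\varepsilon^2/s^2,\qquad s=t-t_1+O(\sqrt\varepsilon).$$

*(iv) If $s(t_1)<0$, we call it reflected. For $t\ge t_1$,*

$$s\le-K\sqrt\varepsilon/2,\qquad \dot s\le\tfrac14,\qquad \dot s=-1+O(\varepsilon/s^2),\qquad s=t_1-t+O(\sqrt\varepsilon).$$

*(v) Let $\alpha>0$, and let $\beta$ be small enough in terms of $\alpha,B,G,m,M$. The electron is transmitted if $z\le V(\tau+1)^2-\alpha$, and reflected if $z\ge V(\tau+1)^2+\alpha$. In both cases $t_1=\tau+1+o(1)$.*

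*Proof. Step 1. The approach.* Let $\operatorname{supp}G\subset[-Z,Z]$. Suppose that $s\le-K\sqrt\varepsilon$, $y>0$ and $|I_0|\le(Z+1)\varepsilon^2$. From $p=I_0/(y+s^2/2)$ we obtain

$$|p|\le C\varepsilon^2/s^2,\qquad |\dot s-1|\le C\varepsilon^2/s^4,$$

with $C$ independent of $K$. For large $K$ this gives $|p|\le s^2/4$ and $|\dot s-1|\le1/2$.

By (4.3), $|dI_0/ds|\le C\varepsilon^3|s|^{-3}$. So $I_0$ changes by at most $C\varepsilon^3/s^2\le C\varepsilon^2/K^2$. For large $K$ the assumed inequalities thus persist up to $s=-K\sqrt\varepsilon$, and (i) follows. We fix such a $K$, requiring also $K^2\ge200M$ and $K^4\ge8(Z+1)$.

*Step 2. The layer.* Here $J\asymp\varepsilon$. On a time interval where $|y|\ge2M\varepsilon$, the velocity $\dot s$ has the sign of $y$ and $|\dot s|\ge C^{-1}$. Hence $s$ is monotone and $|dy/ds|\le C\sqrt\varepsilon$. So $y$ changes by at most $C\varepsilon$ on such an interval. Since $|y|\le C\varepsilon$ at the entrance, (ii) follows.

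*Step 3. The departure.* Let $\pm$ be the sign of $s(t_1)$. At $t_1$ we have $\pm\dot s\ge0$, so $\pm y\ge-M\varepsilon$.

Wherever $|y|\le2M\varepsilon$, $\pm s\ge K\sqrt\varepsilon/2$ and $s\le\varepsilon^{1/4}$, equations (4.2) give

$$|\dot s|\le48M/K^2\le\tfrac14,\qquad \pm\dot y\ge K\sqrt\varepsilon/4 .$$

Thus $\pm y\ge2M\varepsilon$ holds after a time of at most $12M\sqrt\varepsilon/K$. During this time $s$ moves by less than $K\sqrt\varepsilon/2$, and the bounds in (iii) and (iv) hold. Afterwards, as long as $s\le\varepsilon^{1/4}$, the inequality $\pm y\ge2M\varepsilon$ persists, $|s|$ increases, and

$$|\dot s|\asymp\frac{|y|}{s^2},\qquad \frac{d|y|}{d|s|}=\frac{|s|+O(\varepsilon)}{|\dot s|}+O(\varepsilon).$$

At the start of this phase $|y|\asymp\varepsilon\asymp s^2$. For large $C$ the solution cannot leave the region between the curves $|y|=C^{-1}s^2$ and $|y|=Cs^2$. Hence $|y|\asymp s^2$ and $|\dot s|\asymp1$.

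For a transmitted electron, $|p|\le2|I_0|/s^2$, and (4.3) gives

$$|dI_0/ds|\le C\varepsilon s^{-3}|I_0|+C\varepsilon^4 .$$

By Gronwall's lemma $|I_0|\le C\varepsilon^2$ up to $s=\varepsilon^{1/4}$. Beyond this point the argument of Step 1 shows that $I_0$ changes by at most $CN\varepsilon^{5/2}\le\varepsilon^2$. This proves (iii).

For a reflected electron, (4.3) gives $|dI_0/ds|\le C\varepsilon|s|$, so $|I_0|\le C\varepsilon s^2$. Therefore

$$y+\frac{s^2}2=\frac{I_0}{y-s^2/2}=O(\varepsilon),\qquad \dot s+1=\frac{y+s^2/2+2\varepsilon a}{J}=O(\varepsilon/s^2).$$

This proves (iv).

*Step 4. The threshold.* Take $c=V(\tau+1)$. At entry $I_c=-\varepsilon^2z+O(\varepsilon^3)$. During the approach, (4.1) and (i) give $|a-c|\le\beta+C|s|$. By (4.3),

$$|dI_c/ds|\le C\varepsilon^3\bigl(\beta|s|^{-3}+s^{-2}\bigr).$$

So the electron enters the layer with $I_c=-\varepsilon^2\bigl(z+O(\beta+\sqrt\varepsilon)\bigr)$.

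Put $\sigma=s/\sqrt\varepsilon$ and $Y=y/\varepsilon+c$, and measure the time since this entrance in units of $\sqrt\varepsilon$. On bounded time intervals, (4.2) is an $O(\beta)+o(1)$ perturbation of

$$\sigma'=\frac Y{\sigma^2/2+c},\qquad Y'=\sigma .$$

This system conserves $Y^2-(\sigma^2/2+c)^2$. Consider its orbit on the level $-z$ that starts at $\sigma=-K$ with $Y>0$.

If $z\le c^2-\alpha$, then $Y\ge\sqrt\alpha$, and the orbit crosses $\sigma=K$ transversally. If $z\ge c^2+\alpha$, then $\sigma$ stays negative and away from $0$. The orbit then turns back and crosses $\sigma=-K$ transversally. In both cases the crossing time is bounded uniformly in $z$ and $c$. Now (v) follows from Gronwall's lemma. ∎

### 4.3. The charge of the tail

Let $\varepsilon q_\varepsilon(t,s)$ be the tail charge between the cathode and $X(t,s)$. Let $\varepsilon r_\varepsilon(t)\,dt$ be the charge of the reflected electrons with $t_1\in dt$.

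**Proposition 4.3.** *We have $0\le r_\varepsilon\le C$, and:*

*(i) $\partial_sq_\varepsilon\ge0$ everywhere, and $\partial_sq_\varepsilon\le C$ for $s\ge0$;*

*(ii) $q_\varepsilon=q[r_\varepsilon]+o(1)$;*

*(iii) for $s\le0$ and $\zeta\in[\frac12,2]$,*

$$\int_{-1}^s\partial_s\bigl(q_\varepsilon-q[r_\varepsilon]\bigr)(t_0+\zeta\sigma,\sigma)\,d\sigma=o(1);$$

*(iv) for $\alpha,\beta$ as in Lemma 4.2(v) and every interval $\mathcal I$ with $|\mathcal I|\le1$,*

$$\Bigl|\int_{\mathcal I}\bigl(r_\varepsilon-\Gamma(V)\bigr)dt\Bigr|\le\alpha\|G\|\,|\mathcal I|+o(1).$$

*Proof.* We use Liouville's theorem, the relation $dx\,dv=J\,ds\,dp$, and the bound $f_{\rm tail}\le C/\varepsilon$.

Electrons leave the layer with $|p|\le C\varepsilon$ and $J|\dot s|\le C\varepsilon$. Their current $\int J|\dot s|f_{\rm tail}\,dp$ is thus at most $C\varepsilon$. So $r_\varepsilon\le C$, and the same holds for the analogous function $r_\varepsilon^+$ for transmitted electrons.

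(i) Write

$$\partial_sq_\varepsilon=\frac J\varepsilon\int f_{\rm tail}\,dp=\varrho^++\varrho^-,$$

where $\varrho^-$ counts the reflected electrons after their time $t_1$. Then $\varrho^-=0$ for $s\ge0$. All other tail electrons have $|p|\le C\varepsilon^2/J$ by Lemma 4.2. Hence $\varrho^+\le C$.

(ii) Since $\varrho^+\le C$, the electrons in the phase (ii) of Lemma 4.2 carry a charge $O(\varepsilon^{3/2})$ at any time. Conservation of charge gives, for intervals of bounded length,

$$\int_{\mathcal I}(r_\varepsilon+r_\varepsilon^+)\,dt=\gamma|\mathcal I|+O(\sqrt\varepsilon). \tag{4.4}$$

By Lemma 4.2, up to errors $O(\sqrt\varepsilon)$, the value of $q_\varepsilon(t,s)$ for $s\le0$ is $\gamma(s+1)+\int_{|s|}^1r_\varepsilon(t-\sigma)\,d\sigma$. For $s>0$ one adds $\int_0^sr_\varepsilon^+(t-\sigma)\,d\sigma$ to the value at $s=0$. Now use (4.4).

(iii) Fix $d>0$ and take a point with $s\le-d$ and $|p|\le C\varepsilon^2/s^2$. Step 1 of the last proof, run backwards, shows that its characteristic comes from the cathode, and that $I_0$ changes along it by $o(\varepsilon^2)$. Thus

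$$f_{\rm tail}=\frac2\varepsilon\bigl(G(-ps^2/\varepsilon^2)+o(1)\bigr)$$

at such points. Integration in $p$ gives $\varrho^+=\gamma+o(1)$ for $s\le-d$. As $\varrho^+\le C$ and $d$ is arbitrary, the integral of $\varrho^+$ along the segment in (iii) is $\gamma(s+1)+o(1)$.

The charge flux through the line $t=t_0+\zeta s$ is $Jf_{\rm tail}|1-\zeta\dot s|\,ds\,dp$. For reflected electrons $1-\zeta\dot s\ge1/2$, so each of them crosses the line at most once after $t_1$. Hence the integral of $\varepsilon\varrho^-$ along the segment is the charge that crosses it, weighted by $(1-\zeta\dot s)^{-1}$.

By Lemma 4.2(iv), the crossing occurs where $t_1=t_0+(1+\zeta)s+O(\sqrt\varepsilon)$. The weight is at most $2$, and it equals $(1+\zeta)^{-1}+o(1)$ for $s\le-\varepsilon^{1/4}$. The integral of $\varrho^-$ is therefore

$$\int_{-1}^sr_\varepsilon\bigl(t_0+(1+\zeta)\sigma\bigr)d\sigma+o(1).$$

Since $\partial_sq[r](t,s)=\gamma+r(t+s)$ for $s<0$, this proves (iii).

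(iv) Lemma 4.2(v) gives

$$\int_{\mathcal I}r_\varepsilon\ge\int_{\mathcal I}\bigl(\Gamma(V)-\alpha\|G\|\bigr)-o(1),\qquad \int_{\mathcal I}r^+_\varepsilon\ge\int_{\mathcal I}\bigl(\gamma-\Gamma(V)-\alpha\|G\|\bigr)-o(1).$$

Combine these bounds with (4.4). ∎

## 5. Periodic solutions of the diode problem

### 5.1. The fixed-point problem

Let $(r_0,P_0)$ be a nondegenerate cycle, and put

$$\Psi(r,P)=\bigl(r-\Gamma(\mathcal V_Pr),\ \psi(r)\bigr),\qquad \psi(r)=\int_{\mathbb T}(r-r_0)\,r_0'\,d\varphi .$$

The derivative $\mathcal M$ of $\Psi$ at $(r_0,P_0)$ is a compact perturbation of the identity on $C(\mathbb T)\times\mathbb R$. It is injective by nondegeneracy, hence invertible. Let $\mathcal B$ be the closed ball of radius $\delta$ about $(r_0,P_0)$. For all small $\delta$, the periods in $\mathcal B$ are regular, the ratio of any two of them is at most $2$, and

$$\bigl\|(r,P)-(r_0,P_0)-\mathcal M^{-1}\Psi(r,P)\bigr\|\le\delta/2\quad\text{on }\mathcal B. \tag{5.1}$$

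We use constants $\eta\in(0,1]$, $\kappa\in(0,1)$, $N_1$ and $N_2$, which are chosen in Section 5.2. Let $\mathcal K_0$ be the set of tuples $(r,P,w,R,Q)$ with $w\in C(\mathbb T)$ and $R,Q\in C(\mathbb T\times[-1,B+1])$ such that:

**(K1)** $(r,P)\in\mathcal B$, $\ |w|\le\eta$, $\ |R|\le\eta$, $\ R(\cdot,-1)=0$, and $|Q-(s+1)|\le\vartheta(s)$;

**(K2)** $R$ and $Q$ are Lipschitz with constant $N_2$;

**(K3)** $\partial_sR$ is continuous on each of the closed strips $s\le0$ and $s\ge0$; it is at least $-N_1$ on both, and at most $N_1$ on the second;

**(K4)** $\bigl|\int_{-1}^s\partial_sR(\varphi+\sigma/P',\sigma)\,d\sigma\bigr|\le\eta$ for all $\varphi$, all $s\le0$, and all $P'$ with $|P'-P_0|\le\delta$.

Condition (K4) is imposed for all $P'$, so the conditions on $w,R,Q$ do not involve $P$. Hence $\mathcal K_0$ is convex. Let $\mathcal K$ be its closure in the uniform norm.

*The field.* Given a tuple in $\mathcal K$, regard its entries as $P$-periodic functions of $t$ and define

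$$q=q[r]+R,\qquad e=-(\mathcal A_P+L-L_0)^{-1}\bigl(\mathcal U[q]+\mu+w\bigr),\qquad X=\frac{s^3}6+\varepsilon\,\xi[e+q], \tag{5.2}$$

$$E(t,X(t,s))=-1+\varepsilon e(t)+\max_{-1\le\sigma\le s}(Q+\varepsilon q)(t,\sigma). \tag{5.3}$$

Extend $E(t,\cdot)$ to $\mathbb R$ by its values at the two endpoints.

**Lemma 5.1.** *There are $m,M,C_1$, independent of $\delta,\eta,N_1,N_2$, and $N=N(N_1)$, with the following property. Let $C_1\eta\le\beta\le m/2$ and let $\varepsilon$ be small. Then for every tuple in $\mathcal K_0$, the flow $X$ and the field $E$ satisfy (A1)–(A3) with $V=\mathcal V_Pr$.*

*Proof.* By Lemma 3.1, $e$ is uniformly bounded, and $V$ satisfies the bounds in (A2) for suitable $m,M$. With $\tau=t-s-1$, differentiation of $\xi[e+q]$ gives

$$b(t,s)=e(\tau)+\int_{-1}^s\partial_sq(\tau+1+\sigma,\sigma)\,d\sigma,\qquad a(t,s)=\int_{-1}^sb(\tau+1+\sigma,\sigma)\,d\sigma .$$

By (K3) and (K4), $|b|\le C+N_1\max(s,0)$. This gives (A1), after enlarging $M$, once $N_1\varepsilon^{1/4}\le1$.

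At $s=0$ the same formulas give

$$a(t,0)=e(t-1)+\frac\gamma2+\int_0^1\sigma\,r(t-2\sigma)\,d\sigma+O(\eta).$$

The function $e$ in (5.2) differs from the one in (2.4) by $O(\eta+\varepsilon)$. So $|a(t,0)-V(t)|\le C_1\eta$ for $\varepsilon\le\eta$, which is (A2).

Finally, $D^2X=s+\varepsilon(e+q)$. By (K3), $s+\varepsilon q$ is increasing in $s$ for small $\varepsilon$, and $\vartheta$ is increasing too. So the maximum in (5.3) differs from $s+1+\varepsilon q$ by at most $\vartheta(s)$. This is (A3). ∎

The two-sided bounds on $J$, the bound on $\partial_tX=DX-J$, and the inequality in (A3) pass to uniform limits. So for every tuple in $\mathcal K$ the field $E$ is well defined and continuous. It is Lipschitz and nondecreasing in $x$, and it depends continuously on the tuple. It is negative at $x_-$ and positive for $x\ge x_+$.

*The density.* Let $f=f_{\rm core}+f_{\rm tail}$ be the mild solution of the linear transport equation in $x>x_-$ with the field $E$ and the inflow $g$. An electron that passes $x_+$ never returns, so $f$ satisfies the anode condition in (1.2).

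**Lemma 5.2.** *For $x_-\le x\le X(t,B+1)$, the densities and currents of $f_{\rm core}$ and $f_{\rm tail}$ are bounded by $C\|g\|$. They are jointly continuous in $(\varphi,x)$ and in the tuple in $\mathcal K$. The same holds for $j^-$.*

*Proof.* Since $E$ is nondecreasing in $x$, two backward characteristics that start from the same $(t,x)$ with different velocities separate at least linearly. At most one of them is bounded.

Each of the others either reaches the cathode, or escapes into $x>x_+$ with $v<0$ without having done so. Contact with the cathode is transversal, because $E(t,x_-)<0$. Both alternatives are stable under perturbation, and in the first one the entry velocity varies continuously. So $f_{\rm core}$ and $f_{\rm tail}$ are continuous in $(\varphi,x)$ and in the tuple, except for at most two values of $v$. The second exception is $v=0$ at the cathode.

For tuples in $\mathcal K_0$, Section 4.2 shows that $|v|\le C$ wherever $f>0$. This extends to $\mathcal K$ by the continuity just shown. The lemma follows by dominated convergence. ∎

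*The map.* Let $Q_{\rm core}$ and $\varepsilon q_\varepsilon$ be the charges of $f_{\rm core}$ and $f_{\rm tail}$ between $x_-$ and $X(t,s)$. Put

$$\hat r(t)=\frac{q_\varepsilon(t+1,\kappa-1)}\kappa-\gamma,\qquad \hat R=q_\varepsilon-q[\hat r],\qquad \hat w=w+\frac1\varepsilon\Bigl(\int_{x_-}^{x_+}E\,dx-U\Bigr).$$

We write these functions in the variable $\varphi=t/P$ and define

$$\mathcal T(r,P,w,R,Q)=\Bigl((r,P)-\mathcal M^{-1}\bigl(r-\hat r,\psi(r)\bigr),\ \hat w,\ \hat R,\ Q_{\rm core}\Bigr).$$

By Lemma 5.2, $\mathcal T$ is continuous on $\mathcal K$.

### 5.2. Proof of Theorem 2.4

*Step 1. Estimates for the tail.* Take a tuple in $\mathcal K_0$. By Proposition 4.3(ii), for fixed $\kappa$,

$$\hat r(t)=\frac1\kappa\int_t^{t+\kappa}r_\varepsilon+o(1).$$

Hence $|\hat r|\le C$, and the integral of $\hat r-r_\varepsilon$ over any interval of length at most $B+3$ is bounded by $C\kappa+o(1)$. Proposition 4.3 now gives three estimates, in which $C$ does not depend on $\delta,\eta,\kappa,N_1,N_2$.

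- (a) $\|\hat r-\Gamma(\mathcal V_Pr)\|\le\alpha\|G\|+C\kappa+o(1)$.
- (b) Both $|\hat R|$ and the integrals in (K4) for $\hat R$ are at most $C\kappa+o(1)$. Here we use $\zeta=P/P'$.
- (c) $\partial_s\hat R\ge-C$ everywhere, and $\partial_s\hat R\le C$ for $s\ge0$.

The continuity of $\partial_s\hat R$ required in (K3) follows from Lemma 5.2.

*Step 2. The voltage.* Define $s_+(t)$ by $X(t,s_+)=x_+$, so that $s_+=B+O(\varepsilon)$. Integration by parts and (2.5) give

$$\int_{-1}^{s_+}sJ\,ds=Bx_++x_--\int_{-1}^BX\,ds+\int_B^{s_+}(x_+-X)\,ds=U_0+\varepsilon\mu-\varepsilon\int_{-1}^B\xi[e+q]\,ds+O(\varepsilon^2).$$

Since $E(t,X)=s+\varepsilon(e+q)+O(\varepsilon^4)$, it follows that

$$\frac1\varepsilon\Bigl(\int_{x_-}^{x_+}E\,dx-U\Bigr)=\mathcal U[e+q]+\mu+o(1).$$

By (5.2), $\mathcal U[e+q]+\mu=-w-(L-L_0)e$. Thus $\hat w=o(1)$.

*Step 3. Choice of constants.* We fix the constants in the following order.

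1. Take $N_1$ equal to the constant in (c).
2. Take $\alpha$ with $\|\mathcal M^{-1}\|\,\alpha\|G\|\le\delta/8$. Take $\beta$ from Lemma 4.2(v), and $\eta$ with $C_1\eta\le\beta$.
3. Take $\kappa$ with $C\kappa\le\eta/2$ and $\|\mathcal M^{-1}\|\,C\kappa\le\delta/8$.
4. Take $\varepsilon$ small enough to absorb all terms $o(1)$. None of them depends on $N_2$ or on $g_{\rm core}$.
5. By Lemma 5.2 and conservation of charge, $Q_{\rm core}$ and $\hat R$ are Lipschitz with a constant that does not depend on $N_2$. Take this constant as $N_2$.

By Steps 1 and 2, Lemma 4.1 and (5.1), we have $\mathcal T(\mathcal K_0)\subset\mathcal K_0$. By continuity, $\mathcal T(\mathcal K)\subset\mathcal K$.

*Step 4. Compactness.* The functions $\hat r$, $\hat R$ and $Q_{\rm core}$ are uniformly Lipschitz. The affine map $(r,P)\mapsto(r,P)-\mathcal M^{-1}(r,\psi(r))$ is compact, since $\mathcal M^{-1}$ differs from the identity by a compact operator.

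By (5.2),

$$\hat w=\frac1\varepsilon\Bigl(\int_{x_-}^{x_+}(E-\varepsilon e)\,dx-U\Bigr)+\int_{-1}^B\xi[e]\,ds-\mathcal U[q]-\mu .$$

By (5.3) and (K2), every term on the right is uniformly Lipschitz in $t$. So $\mathcal T(\mathcal K)$ is relatively compact, and Schauder's theorem gives a fixed point in $\mathcal K$.

*Step 5. The fixed point is a solution.* At the fixed point $r=\hat r$ and $R=\hat R$, so $q=q_\varepsilon$. Also $Q=Q_{\rm core}$. Thus $Q+\varepsilon q$ is the total charge between $x_-$ and $X(t,s)$. It is nondecreasing in $s$, and (5.3) becomes

$$E(t,x)=-1+\varepsilon e(t)+\int_{x_-}^x\rho(t,x')\,dx' .$$

This is the Poisson equation. The identity $\hat w=w$ is the voltage condition. So $(f,E)$ is a $P$-periodic solution of (1.1)–(1.2).

Statement (i) holds because $E(t,X)=s+O(\varepsilon)$ and $X=s^3/6+O(\varepsilon)$.

For statement (ii), first take a tuple in $\mathcal K_0$. Reflected electrons reach the cathode at the time $t_1+1+O(\sqrt\varepsilon)$, so

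$$\varepsilon^{-1}\int_{\mathcal I}j^-(t+1)\,dt=\int_{\mathcal I}r_\varepsilon\,dt+o(1).$$

Moreover $\|\Gamma(\mathcal V_Pr)-r_0\|\le C\delta$ on $\mathcal B$, by (5.1). With Proposition 4.3(iv) we obtain the bound in (ii) with $C\delta$ in place of $\delta$. By Lemma 5.2 it extends to all of $\mathcal K$. Since $C$ and $\nu$ do not depend on $\delta$, the theorem follows. ∎

### 5.3. Proof of Theorem 2.1

Let $B=(v_1/v_0)^{1/2}$ and fix a large $n$. Choose a unimodal $G_1$, with maximum at $z=0$, that satisfies the assumptions of Theorem 2.3. That theorem gives $k$, $\mu$ and a nondegenerate cycle $(r_0,P_0)$ for $G=kG_1$.

Choose $g_{\rm core}$ in (2.3) smooth and unimodal, with maximum at $v=1/2$. Then $g=g_{\rm core}+g_{\rm tail}$ is smooth and unimodal. It is supported within $O(\varepsilon^2)$ of $1/2$, and its current is $1+\varepsilon\gamma$.

Apply Theorem 2.4 with a small tolerance. Its statement (i) gives the signs of $E$ at the electrodes. Since $r_0$ is not constant, it has different integrals over some two short intervals of equal length. By statement (ii) the same is true of $j^-$, so $j^-$ is not constant.

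These conclusions hold for all gaps and voltages satisfying (2.5). Take the centre of this set and apply (2.1) to obtain the prescribed $v_0$ and $L$. The voltage then becomes $U$, by the choice of $B$. The ratio

$$j/j_*=(1+\varepsilon\gamma)\bigl(1+\varepsilon\mu/(BL_0)\bigr)^2$$

is invariant under the scaling and tends to $1$ as $\varepsilon\to0$.

Finally, (2.1) with $\ell=T$ shows that multiplying $g$ by $\lambda$ is equivalent to multiplying $L$ by $\sqrt\lambda$. Since (2.5) describes a neighbourhood of its centre, the last assertion of the theorem follows. ∎
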